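\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Manifolds that do not virtually fibre]{Short proofs that some $L^2$-acyclic manifolds do not virtually fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hughes, Leary and L\"uck found two families of closed manifolds that have vanishing
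  $L^2$-Betti numbers and yet do not virtually fibre over the circle. The first has
  prescribed fundamental group. The second consists of aspherical manifolds with residually
  torsion-free nilpotent fundamental group. We give short proofs of both theorems. For the
  first family we read off the obstruction from the second integral homology group. For the
  second we apply the transfer to a torus bundle over a surface. Both arguments give
  stronger conclusions. In particular, in every dimension at least three, the fundamental
  group of our aspherical example does not even virtually algebraically fibre.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By a theorem of Agol~\cite{Agol13}, every closed hyperbolic $3$-manifold \emph{virtually
fibres over the circle}: one of its finite coverings is the total space of a fibre bundle
over $S^1$. It is natural to look for invariants that decide this property for other closed
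manifolds.

There are weaker versions of the property. For $m\ge 1$, a closed manifold \emph{virtually
$\F_m$-fibres} if some connected infinite cyclic covering of a finite covering has the
homotopy type of a $CW$-complex with finite $m$-skeleton. This becomes more restrictive as
$m$ grows. The case $m=1$ says that the fundamental group \emph{virtually algebraically
fibres}, that is, a subgroup of finite index maps onto $\IZ$ with finitely generated kernel.

L\"uck~\cite{Lueck94} showed that a closed manifold which virtually fibres is
\emph{$L^2$-acyclic}, meaning that all $L^2$-Betti numbers of its universal covering are
zero. For residually finite rationally solvable (RFRS) groups there are converses.
Kielak~\cite{Kielak} proved that an infinite finitely generated RFRS group with vanishing
first $L^2$-Betti number virtually algebraically fibres, and Fisher~\cite{Fisher} extended
this to higher degrees and to $L^2$-Betti numbers over arbitrary fields.

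The two main theorems of Hughes, Leary and L\"uck~\cite[Theorems~3.1 and~5.5]{HLL} show that
$L^2$-acyclicity, even over every field, does not in general imply virtual fibring. We give
simpler proofs of both.

\begin{itemize}
\item Theorem~\ref{the:prescribed} realises the fundamental group of any $L^2$-acyclic
  finite complex by an $L^2$-acyclic closed manifold that does not virtually fibre. As
  in~\cite{HLL}, we add a $2$-cell and a $3$-cell to the complex and take the boundary of a
  regular neighbourhood. There, fibring is excluded by computing Novikov homology over all
  subgroups of finite index, after a case distinction on the virtual first Betti number. We
  observe instead that $H_2(-;\IZ)$ of \emph{every} infinite-sheeted covering has an
  explicit summand which is not finitely generated.

\item Theorem~\ref{the:aspherical} gives, in each dimension $d\ge 3$, an aspherical closed
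  manifold that is $L^2$-acyclic over every field, has residually torsion-free nilpotent
  fundamental group, and does not virtually $\F_1$-fibre. The examples of~\cite{HLL} are
  shown not to virtually $\F_m$-fibre for $m=\lfloor (d-1)/2\rfloor$, so for $d\ge5$ our
  conclusion is stronger. Their proof uses the transgression, finiteness properties in
  fibrations, and the K\"unneth and mapping torus theorems for $L^2$-Betti numbers, and it
  treats odd dimensions, even dimensions and dimension four separately. We use one
  construction for all $d$, a commutator identity, and the transfer.
\end{itemize}

Several of the ingredients are old. The obstruction in the first proof is modelled on the
fact that a knot with non-monic Alexander polynomial is not fibred. The transfer argument is
a variant of Schur's transfer into the centre, see~\cite[Section~10.1]{Robinson}. For $d=3$
our aspherical example is a non-trivial circle bundle, and Koberda~\cite{Koberda} showed
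that the fundamental groups of such bundles are residually torsion-free nilpotent but not
RFRS. For $d=3,4$ the idea of pulling back a nilmanifold to a surface of higher genus is
taken from~\cite{HLL}.

The first theorem of~\cite{HLL} also contains a positive statement for virtually RFRS
groups, which is Theorem~\ref{the:prescribed}~(4) below. Like the original proof, ours
deduces it from the theorem of Kielak and Fisher, which we quote and do not reprove. That
theorem is used for no other part of Theorems~\ref{the:prescribed}
and~\ref{the:aspherical}. No result of~\cite{HLL} is used.

\tableofcontents

\section{Preliminaries}\label{sec:preliminaries}

Let $X$ be a connected finite $CW$-complex with fundamental group $G$. We regard the
cellular chain complex $C_*(\widetilde X)$ as a finite complex of free left
$\IZ[G]$-modules. For a ring $\calr$ with a homomorphism $\IZ[G]\to\calr$ we write
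$H_*(X;\calr)$ for the homology of $\calr\otimes_{\IZ[G]}C_*(\widetilde X)$. Since this
complex is finite and free, it is acyclic if and only if it is contractible.

\subsection{\texorpdfstring{$L^2$}{L2}-Betti numbers}\label{subsec:L2}

Let $\calu(G)$ be the algebra of operators affiliated to the von Neumann algebra of $G$.
The complex $X$ is $L^2$-acyclic if and only if $H_*(X;\calu(G))=0$. An element of $\IC[G]$
which acts injectively on $\ell^2(G)$ is a unit of $\calu(G)$. See~\cite[Chapter~8]{Lueck02}
for both facts.

A group is \emph{RALI} if it is residually (amenable and locally indicable). Residually
torsion-free nilpotent groups and finitely generated RFRS groups are RALI. If $G$ is RALI
and $F$ is a field, then $F[G]$ embeds in a Hughes-free division ring
$\cald_{F[G]}$~\cite[Corollary~1.3]{Jaikin}, which is unique up to
$F[G]$-isomorphism~\cite{Hughes70}. The $L^2$-Betti numbers over $F$ are the dimensions of
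the modules $H_n(X;\cald_{F[G]})$, and $X$ is \emph{$L^2$-acyclic over $F$} if they all
vanish. For $F=\IQ$ one recovers the usual $L^2$-Betti numbers~\cite{JL}. Both kinds of
acyclicity pass to finite coverings, see~\cite[Theorem~1.35]{Lueck02}
and~\cite[Section~2.2 and Lemma~6.3]{Fisher}.

To treat all cases at once, we say that $\calr$ is an \emph{$L^2$-ring} of $G$ if
$\calr=\calu(G)$, or if $G$ is RALI and $\calr=\cald_{F[G]}$ for a field $F$.

\begin{lemma}\label{lem:rings}
  Let $\calr$ be an $L^2$-ring of $G$.
  \begin{enumerate}
  \item The map $g\mapsto g^{-1}$ extends to an anti-automorphism of $\calr$.
  \item If $g\ne1$, then $g-3$ is a unit of $\calr$. If $g$ has infinite order, then so is
    $g-1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) For $\calu(G)$ take the adjoint. For $\cald_{F[G]}$ apply uniqueness to the opposite
  ring, which is again Hughes-free when $G$ is embedded by $g\mapsto g^{-1}$.

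  (2) These elements are non-zero in every $F[G]$. They act injectively on $\ell^2(G)$,
  because $g$ is unitary and no non-zero vector is fixed by an infinite subgroup.
\end{proof}

\subsection{Novikov rings and RFRS groups}\label{subsec:Novikov}

This subsection is needed only for Theorem~\ref{the:prescribed}~(4). Let $H\subseteq G$ have
finite index, let $\phi\colon H\to\IR$ be a non-zero homomorphism, and let $R$ be a
commutative ring. The \emph{Novikov ring} $\widehat{R[H]}^{\phi}$ consists of the formal
sums $\sum_{h\in H} r_hh$ whose support meets each set $\phi^{-1}((-\infty,c])$ in finitely
many elements. Let $U_R(H)\subseteq\hom(H,\IR)$ be the set of those $\phi\neq0$ for which
both complexes $\widehat{R[H]}^{\pm\phi}\otimes_{\IZ[H]}C_*(\widetilde X)$ are acyclic.

The following result is~\cite[Theorem~5.2]{Kielak} for $F=\IQ$. For general $F$
see~\cite[Theorem~6.6]{Fisher} and~\cite[Appendix]{Jaikin}.

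\begin{theorem}\label{the:Kielak}
  Suppose that $G$ is RFRS and $X$ is $L^2$-acyclic over the field $F$. Then every subgroup
  $H\subseteq G$ of finite index has a subgroup $H'$ of finite index such that the closure
  of $U_F(H')$ contains $\phi|_{H'}$ for all non-zero $\phi\colon H\to\IR$.
\end{theorem}

The next result is the twisted form of Ranicki's criterion~\cite{Ranicki}. It is a special
case of~\cite[Theorem~1.3]{HS}.

\begin{theorem}\label{the:Ranicki}
  If an epimorphism $\phi\colon H\to\IZ$ lies in $U_F(H)$, then $C_*(\widetilde X;F)$ is
  $F[\ker\phi]$-chain homotopy equivalent to a bounded complex of finitely generated
  projective modules.
\end{theorem}

\section{Examples with prescribed fundamental group}\label{sec:prescribed}

\begin{theorem}\label{the:prescribed}
  Let $B$ be an $L^2$-acyclic connected finite $CW$-complex with fundamental group $G$, and
  let $d\ge\max\{2\dim(B),6\}$. There is a connected closed smooth $d$-manifold $M$ with
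  fundamental group $G$ such that:
  \begin{enumerate}
  \item $M$ is $L^2$-acyclic. If $G$ is RALI, then $M$ is $L^2$-acyclic over every field
    over which $B$ is;
  \item For every connected covering $\overline M\to M$ with infinitely many sheets,
    $H_2(\overline M;\IZ)$ is not finitely generated. In particular, no connected infinite
    cyclic covering of a finite covering of $M$ is homotopy equivalent to a $CW$-complex of
    finite type;
  \item $M$ does not virtually fibre over $S^1$;
  \item If $G$ is virtually RFRS, there are a subgroup $H\subseteq G$ of finite index, an
    epimorphism $\phi\colon H\to\IZ$ and a finite set of primes $\calp$ with the following
    property. For every field $F$ whose characteristic is not in $\calp$, the complex
    $C_*(\widetilde M;F)$ is of finite type over $F[\ker\phi]$, and hence
    $C_*(\ker\phi\backslash\widetilde M;F)$ is of finite type over $F$. If $G$ is RALI,
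    then $\calp$ can be chosen to contain no prime $p$ for which $B$ is $L^2$-acyclic over
    $\IF_p$.
  \end{enumerate}
\end{theorem}

A chain complex is \emph{of finite type} if it is chain homotopy equivalent to a complex of
finitely generated projective modules.

In~\cite[Theorem~3.1]{HLL} it is assumed either that $B$ is $L^2$-acyclic, or that $G$ is
RALI and $B$ is $L^2$-acyclic over every field. The second hypothesis implies the first, by
taking $F=\IQ$, and under it (1) and (4) hold for every field. The conclusions for every
field do require the second hypothesis, see Remark~\ref{rem:characteristic}.

\subsection{Preparation for the proof of Theorem~\ref{the:prescribed}}

The obstruction to fibring comes from the following computation.

\begin{lemma}\label{lem:cokernel}
  Let $K\subseteq G$ be a subgroup of infinite index and let $g\in G$. The cokernel of right
  multiplication by $g-3$ on $\IZ[K\backslash G]$ is not finitely generated as an abelian
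  group.
\end{lemma}
\begin{proof}
  The cokernel is a direct sum over the $\langle g\rangle$-orbits in $K\backslash G$. An
  infinite orbit contributes $\IZ[t^{\pm1}]/(t-3)\cong\IZ[1/3]$, which is not finitely
  generated. An orbit of size $n$ contributes $\IZ[t]/(t^n-1,t-3)\cong\IZ/(3^n-1)\ne0$, and
  if all orbits are finite then there are infinitely many of them.
\end{proof}

The passage from complexes to manifolds is standard.

\begin{lemma}\label{lem:thickening}
  Let $X$ be a connected finite $CW$-complex of dimension $n\ge3$, and let $d\ge2n$. There
  are a connected closed smooth $d$-manifold $M$ and a $3$-connected map $M\to X$ such that
  $H_*(X;\calr)=0$ implies $H_*(M;\calr)=0$ for every $L^2$-ring $\calr$ of $\pi_1(X)$.
\end{lemma}
\begin{proof}
  Replace $X$ by a homotopy equivalent finite simplicial complex of dimension
  $n$~\cite[Theorem~2C.5]{Hatcher}, and embed it in $\IR^{d+1}$. Let $W\simeq X$ be a smooth
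  regular neighbourhood~\cite{Hirsch} and put $M=\partial W$. As $W\smallsetminus X$
  deformation retracts to $M$, general position shows that $(W,M)$ is $(d-n)$-connected.
  Note that $d-n\ge3$.

  The manifold $W$ is orientable. By Poincar\'e duality, $C_*(\widetilde W,\widetilde M)$ is
  chain homotopy equivalent to the dual of $C_*(\widetilde W)$, whose boundary matrices are
  obtained by transposing and applying $g\mapsto g^{-1}$. By Lemma~\ref{lem:rings}~(1) this
  operation extends to matrices over $\calr$, so it turns a contraction of
  $\calr\otimes C_*(\widetilde W)$ into a contraction of the dual. Thus $H_*(W;\calr)=0$
  implies $H_*(W,M;\calr)=0$, and then $H_*(M;\calr)=0$ by the long exact sequence.
\end{proof}

The last lemma serves only for assertion~(4). It finds one homomorphism to $\IZ$ that works
for many fields, following the strategy of Fisher, Italiano and Kielak~\cite{FIK}.

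\begin{lemma}\label{lem:all_fields}
  Let $X$ be an $L^2$-acyclic connected finite $CW$-complex whose fundamental group $G$ is
  RFRS. There are a subgroup $H\subseteq G$ of finite index, an epimorphism
  $\phi\colon H\to\IZ$ and a finite set of primes $\calp$ such that $\phi\in U_F(H)$ for all
  fields $F$ of characteristic not in $\calp$, and such that $X$ is not $L^2$-acyclic over
  $\IF_p$ for any $p\in\calp$.
\end{lemma}
\begin{proof}
  Fix a $\IZ[H]$-basis of $C_*=C_*(\widetilde X)$. The complex
  $\widehat{R[H]}^\phi\otimes_{\IZ[H]}C_*$ is acyclic if and only if $R\otimes C_*$ has an
  $R[H]$-endomorphism $s$ of degree one such that $\phi$ is positive on the support of every
  matrix entry of $1-\partial s-s\partial$. Indeed, a contraction truncated at a large value
  of $\phi$ gives such an $s$. Conversely, given $s$, the geometric series inverts the
  null-homotopic chain map $\partial s+s\partial$ over the Novikov ring.

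  Since $s$ involves only finitely many group elements and coefficients, $U_R(H)$ is open
  and $U_\IQ(H)=\bigcup_{n\ge1} U_{\IZ[1/n]}(H)$. Also $U_R(H)\subseteq U_{F}(H)$ if the
  field $F$ is an $R$-algebra. Finally, restriction to a subgroup $H'$ of finite index maps
  $U_R(H)$ into $U_R(H')$, because
  $\widehat{R[H]}^\phi\cong\widehat{R[H']}^\phi\otimes_{\IZ[H']}\IZ[H]$.

  The group $G$ is non-trivial, as $X$ is $L^2$-acyclic, and it is locally indicable. So it
  maps onto $\IZ$, and Theorem~\ref{the:Kielak} for $\IQ$ gives $H$ and $n$ with
  $U_{\IZ[1/n]}(H)\ne\emptyset$. Let $p_1,\dots,p_r$ be the prime divisors $p$ of $n$ for
  which $X$ is $L^2$-acyclic over $\IF_p$, and let $\calp$ consist of the other prime
  divisors. Put
  \[
    V_i(H)=U_{\IZ[1/n]}(H)\cap U_{\IF_{p_1}}(H)\cap\dots\cap U_{\IF_{p_i}}(H).
  \]
  If $V_{i-1}(H)\neq\emptyset$, then Theorem~\ref{the:Kielak} gives $H'$ such that the open
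  set $V_{i-1}(H')$ meets the closure of $U_{\IF_{p_i}}(H')$, and so $V_i(H')\ne\emptyset$.
  After $r$ steps we reach a subgroup $H$ for which the open set $V_r(H)$ is non-empty.
  Choose a rational point in it and rescale it to an epimorphism $\phi\colon H\to\IZ$. Every
  field of characteristic not in $\calp$ is an algebra over $\IZ[1/n]$ or over some
  $\IF_{p_i}$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{the:prescribed}}

\begin{proof}
  Since $b_0^{(2)}(\widetilde B)=0$, we can choose $g\ne1$ in $G$. Form $X$ by attaching a
  $3$-cell to $B\vee S^2$ along $(g-3)\cdot[S^2]\in\pi_2(B\vee S^2)$. Then $\pi_1(X)=G$ and
  \[
    C_*(\widetilde X)\;=\;C_*(\widetilde B)\oplus
    \bigl(\IZ[G]\xrightarrow{\;\cdot(g-3)\;}\IZ[G]\bigr),
  \]
  where the second summand lies in degrees $3$ and $2$. We have $\dim(X)=\max\{\dim(B),3\}$,
  so Lemma~\ref{lem:thickening} provides a $d$-manifold $M$ with a $3$-connected map
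  $M\to X$. In particular $\pi_1(M)=G$.

  (1) By Lemma~\ref{lem:rings}~(2), the second summand is acyclic over every $L^2$-ring
  $\calr$. So $H_*(B;\calr)=0$ implies $H_*(X;\calr)=0$, and hence $H_*(M;\calr)=0$.

  (2) Write $\overline M=K\backslash\widetilde M$, where $K$ has infinite index. As $M\to X$
  is $3$-connected, $H_2(\overline M;\IZ)\cong H_2(K\backslash\widetilde X;\IZ)$. This group
  has the cokernel of Lemma~\ref{lem:cokernel} as a direct summand.

  (3) If a finite covering of $M$ fibred over $S^1$, then its pullback along $\IR\to S^1$
  would be the product of a closed manifold with $\IR$. Any component of this product would
  contradict~(2).

  (4) Apply Lemma~\ref{lem:all_fields} to a finite covering of $M$ with RFRS fundamental
  group. By~(1) this covering is $L^2$-acyclic, and it is $L^2$-acyclic over $\IF_p$
  whenever $G$ is RALI and $B$ is $L^2$-acyclic over $\IF_p$. Theorem~\ref{the:Ranicki} now
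  gives the claim about $C_*(\widetilde M;F)$. Applying $F\otimes_{F[\ker\phi]}-$ gives the
  claim about $\ker\phi\backslash\widetilde M$.
\end{proof}

\begin{remark}\label{rem:characteristic}
  Let $G$ be the right-angled Artin group of a flag triangulation of $\IR\mathrm{P}^2$. It
  is RALI and virtually RFRS. Its Salvetti complex is $L^2$-acyclic, but
  $H_2(G;\cald_{\IF_2[G]})\neq0$, see~\cite{DL,AOS,FHL}. For every closed manifold $M$ with
  fundamental group $G$, the module $H_2(M;\cald_{\IF_2[G]})$ maps onto this one, so $M$ is
  not $L^2$-acyclic over $\IF_2$. By~\cite[Theorem~B]{Fisher}, the conclusion of~(4) also
  fails for $F=\IF_2$. So the dependence on the field in (1) and (4) cannot be removed.
\end{remark}

\section{Fibring and the transfer}\label{sec:transfer}

Throughout this section $\Gamma$ is a group with normal subgroups
$A=A_1\supseteq A_2\supseteq\dots\supseteq A_{k+1}=1$ such that
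\begin{equation}\tag{$*$}\label{eq:star}
  A\subseteq[\Gamma,\Gamma]\qquad\text{and}\qquad
  [\Gamma,A_j]\subseteq A_{j+1}\quad\text{for }1\le j\le k.
\end{equation}

\begin{lemma}\label{lem:transfer}
  If $H\subseteq\Gamma$ has finite index, then every homomorphism $\phi\colon H\to\IZ$
  vanishes on $H\cap A$.
\end{lemma}
\begin{proof}
  Since $\IZ$ is torsion-free, we may replace $H$ by its normal core. Choose coset
  representatives $r_1,\dots,r_n$, and for $\gamma\in\Gamma$ write
  $r_i\gamma=h_i(\gamma)\,r_{i\cdot\gamma}$ with $h_i(\gamma)\in H$. The transfer
  \[
    v\colon\Gamma\to\IZ,\qquad v(\gamma)=\sum_{i=1}^n\phi(h_i(\gamma)),
  \]
  is a homomorphism, so it vanishes on $A\subseteq[\Gamma,\Gamma]$.

  We use downward induction on $j$. Suppose that $\phi$ vanishes on $H\cap A_{j+1}$, and let
  $u\in H\cap A_j$. Then $h_i(u)=r_iur_i^{-1}$, which differs from $u$ by an element of
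  $H\cap A_{j+1}$. Hence $0=v(u)=n\,\phi(u)$.
\end{proof}

\begin{lemma}\label{lem:no_fibring}
  Suppose that $\Gamma/A$ is the fundamental group of a closed orientable surface of genus
  at least two. Let $H\subseteq\Gamma$ have finite index and let $\phi\colon H\to\IZ$ be an
  epimorphism. Then $H_1(\ker\phi;F)$ is infinite-dimensional for every field $F$.
\end{lemma}
\begin{proof}
  The group $H/(H\cap A)$ is the fundamental group of a closed surface $S'$ with
  $\chi(S')<0$. By Lemma~\ref{lem:transfer}, $\phi$ descends to it. Let $\overline{S'}$ be
  the corresponding infinite cyclic covering. Then $\ker\phi$ maps onto
  $\pi_1(\overline{S'})$, and so $H_1(\ker\phi;F)$ maps onto $H_1(\overline{S'};F)$. The
  complex $C_*(\overline{S'};F)$ consists of finitely generated free $F[t^{\pm1}]$-modules in
  degrees $0$, $1$ and $2$, and has Euler characteristic $\chi(S')<0$. Therefore
  $H_1(\overline{S'};F)$ has positive rank over $F[t^{\pm1}]$.
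\end{proof}

\section{Aspherical examples}\label{sec:aspherical}

\begin{theorem}\label{the:aspherical}
  For every $d\ge3$ there is an aspherical closed smooth $d$-manifold $M$ such that:
  \begin{enumerate}
  \item $\pi_1(M)$ is residually torsion-free nilpotent;
  \item $M$ is $L^2$-acyclic, and $L^2$-acyclic over every field;
  \item $\pi_1(M)$ does not virtually algebraically fibre. Hence $M$ does not virtually
    $\F_m$-fibre for any $m\ge1$, and does not virtually fibre over $S^1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Put $k=d-2$. Let $J$ be the automorphism of $\IZ^{k+1}$ given on a basis $e_0,\dots,e_k$
  by $Je_j=e_j+e_{j+1}$, where $e_{k+1}=0$. Let $E$ be the mapping torus of the induced
  diffeomorphism of $T^{k+1}$. Its fundamental group is
  $\Lambda=\IZ^{k+1}\rtimes_J\langle t\rangle$. Writing $[x,y]=xyx^{-1}y^{-1}$, we have
  $[t,e_j]=e_{j+1}$. The subgroups $A_j=\langle e_j,\dots,e_k\rangle$ satisfy
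  $[\Lambda,A_j]\subseteq A_{j+1}$ and $\Lambda/A_1\cong\IZ^2$, so $\Lambda$ is torsion-free
  nilpotent. Since $J$ preserves the $e_0$-coordinate, there is a smooth bundle
  $q\colon E\to T^2$ with fibre $T^k$ which induces $\Lambda\to\Lambda/A_1$.

  Let $S$ be the closed orientable surface of genus two, with fundamental group
  \[
    \pi=\langle a,b,a',b'\mid[a,b][a',b']\rangle .
  \]
  Choose a smooth map $f\colon S\to T^2$ for which $f_*$ sends $a$ to $q_*(t)$, sends $b$ to
  $q_*(e_0)$, and kills $a'$ and $b'$. Define $M=f^*E$. This is a $T^k$-bundle over $S$, and
  hence an aspherical closed $d$-manifold. The natural map from $\pi_1(M)$ to
  \[
    \Gamma=\{(x,y)\in\pi\times\Lambda\mid f_*(x)=q_*(y)\}
  \]
  is an isomorphism by the five lemma, both groups being extensions of $\pi$ by $A_1$. We
  identify $A_j$ with the normal subgroup $1\times A_j$ of $\Gamma$.

  (1) The group $\pi$ is residually free~\cite{Baumslag}, and free groups are residually
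  torsion-free nilpotent~\cite{Magnus}. So $\pi\times\Lambda$ and its subgroup $\Gamma$ are
  residually torsion-free nilpotent. In particular $\Gamma$ is RALI.

  (2) The element $z=(1,e_k)$ is central in $\Gamma$ and has infinite order. Multiplication
  by $z-1$ is an endomorphism of the free $\IZ[\Gamma]$-resolution $C_*(\widetilde M)$ of
  $\IZ$. It induces zero on $\IZ$, so it is null-homotopic. By Lemma~\ref{lem:rings}~(2) it
  becomes an isomorphism over every $L^2$-ring $\calr$. Hence $H_*(M;\calr)=0$.

  (3) In $\Gamma$ we have
  \[
    [(a,t),(b,e_0)]\cdot[(a',1),(b',1)]=(1,e_1)
    \qquad\text{and}\qquad
    [(a,t),(1,e_j)]=(1,e_{j+1})
  \]
  for $1\le j<k$. Thus $A_1\subseteq[\Gamma,\Gamma]$. Moreover
  $[\Gamma,A_j]\subseteq A_{j+1}$, because the same holds in $\Lambda$. So
  \eqref{eq:star} is satisfied with $\Gamma/A_1=\pi$. By Lemma~\ref{lem:no_fibring}, no
  epimorphism from a subgroup of finite index onto $\IZ$ has finitely generated kernel.
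\end{proof}

\begin{remark}\label{rem:RFRS}
  As pointed out in~\cite{HLL}, such examples show that Kielak's fibring theorem does not
  extend from RFRS groups to residually torsion-free nilpotent groups.
  Lemma~\ref{lem:no_fibring} gives the same conclusion for Fisher's
  theorems~\cite[Theorems~A and~B]{Fisher}, over every field $F$ and for every $n\ge1$. None
  of the kernels above has finite-dimensional $H_1(-;F)$, and so none is of type
  $\FP_n(F)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol13} I.~Agol.
\newblock The virtual Haken conjecture.
\newblock {\em Doc. Math.}, 18:1045--1087, 2013. With an appendix by I.~Agol, D.~Groves and J.~Manning.

\bibitem{AOS} G.~Avramidi, B.~Okun, and K.~Schreve.
\newblock Mod $p$ and torsion homology growth in nonpositive curvature.
\newblock {\em Invent. Math.}, 226:711--723, 2021.

\bibitem{Baumslag} G.~Baumslag.
\newblock On generalised free products.
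\newblock {\em Math. Z.}, 78:423--438, 1962.

\bibitem{DL} M.~W. Davis and I.~J. Leary.
\newblock The $\ell^2$-cohomology of Artin groups.
\newblock {\em J. London Math. Soc. (2)}, 68:493--510, 2003.

\bibitem{Fisher} S.~P. Fisher.
\newblock Improved algebraic fibrings.
\newblock {\em Compos. Math.}, 160:2203--2227, 2024.

\bibitem{FHL} S.~P. Fisher, S.~Hughes, and I.~J. Leary.
\newblock Homological growth of Artin kernels in positive characteristic.
\newblock {\em Math. Ann.}, 389:819--843, 2024.

\bibitem{FIK} S.~P. Fisher, G.~Italiano, and D.~Kielak.
\newblock Virtual fibring of Poincar\'e-duality groups.
\newblock arXiv:2506.14666, 2025.

\bibitem{Hatcher} A.~Hatcher.
\newblock {\em Algebraic topology}.
\newblock Cambridge University Press, 2002.

\bibitem{Hirsch} M.~W. Hirsch.
\newblock On combinatorial submanifolds of differentiable manifolds.
\newblock {\em Comment. Math. Helv.}, 36:103--111, 1962.

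\bibitem{Hughes70} I.~Hughes.
\newblock Division rings of fractions for group rings.
\newblock {\em Comm. Pure Appl. Math.}, 23:181--188, 1970.

\bibitem{HLL} S.~Hughes, I.~Leary, and W.~L\"uck.
\newblock Some closed manifolds that do not fibre over the circle.
\newblock arXiv preprint, June 2026.

\bibitem{HS} T.~H\"uttemann and L.~Steers.
\newblock Finite domination and Novikov homology over strongly $\IZ$-graded rings.
\newblock {\em Israel J. Math.}, 221:661--685, 2017.

\bibitem{Jaikin} A.~Jaikin-Zapirain.
\newblock The universality of Hughes-free division rings.
\newblock {\em Selecta Math. (N.S.)}, 27:Paper No.~74, 2021.

\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez.
\newblock The strong Atiyah and L\"uck approximation conjectures for one-relator groups.
\newblock {\em Math. Ann.}, 376:1741--1793, 2020.

\bibitem{Kielak} D.~Kielak.
\newblock Residually finite rationally solvable groups and virtual fibring.
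\newblock {\em J. Amer. Math. Soc.}, 33:451--486, 2020.

\bibitem{Koberda} T.~Koberda.
\newblock Residual properties of 3-manifold groups I: Fibered and hyperbolic 3-manifolds.
\newblock arXiv:0910.2035, 2009.

\bibitem{Lueck94} W.~L\"uck.
\newblock $L^2$-Betti numbers of mapping tori and groups.
\newblock {\em Topology}, 33:203--214, 1994.

\bibitem{Lueck02} W.~L\"uck.
\newblock {\em $L^2$-invariants: theory and applications to geometry and $K$-theory}.
\newblock Springer, 2002.

\bibitem{Magnus} W.~Magnus.
\newblock Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring.
\newblock {\em Math. Ann.}, 111:259--280, 1935.

\bibitem{Ranicki} A.~Ranicki.
\newblock Finite domination and Novikov rings.
\newblock {\em Topology}, 34:619--632, 1995.

\bibitem{Robinson} D.~J.~S. Robinson.
\newblock {\em A course in the theory of groups}.
\newblock Springer, second edition, 1996.

\end{thebibliography}

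\end{document}
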